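\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\Lev}{\mathcal L}
\newcommand{\g}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Fl}{\operatorname{Fl}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title[Parabolic contactification]{A short proof of the\\
parabolic contactification theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  \v Cap and Sala\v c proved that a parabolic contact structure with a
  transversal infinitesimal symmetry induces a parabolic conformally
  symplectic structure on local leaf spaces, and that every structure of
  the latter kind locally has such a realization, unique up to
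  isomorphism. We give a short, self--contained proof, which includes
  their criterion for global leaf spaces. The contact geometry is encoded
  in a single map to the frame bundle of the leaf space, and the symmetry
  condition says that this map is constant along leaves.

  We then prove the corresponding theorem for contact projective and
  conformally Fedosov structures without using Cartan connections or Weyl
  structures.
\end{abstract}

\subjclass[2020]{Primary: 53D10, 53C10; Secondary: 53B15, 53C12, 53D05}

\keywords{parabolic contact structure, conformally symplectic structure,
  conformally Fedosov structure, contactification}

\maketitle

\section{Introduction}\label{1}

This article concerns the main result of \cite{PCS2}, the second in a
series of three papers by A.~\v Cap and T.~Sala\v c. A contact grading of a
real simple Lie algebra, not of type $C_n$, gives rise to two geometries.
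One is a parabolic contact structure, see Section 4.2 of \cite{book}. The
other lives in one dimension less and is called a \textit{parabolic
conformally symplectic structure} or PCS--structure, see \cite{PCS1}. The
link between them is the basis for the construction of differential
complexes in \cite{PCS3}.

This link consists of three statements. A parabolic contact structure
descends to a leaf space of a transversal infinitesimal symmetry, under a
necessary condition on the leaves which always holds locally. A
PCS--structure lifts to every contactification of its conformally
symplectic structure. Finally, a contactomorphism covering an isomorphism
of PCS--structures is an isomorphism of the lifts. These are Theorems 2, 4
and 5 of \cite{PCS2}. Combined with \cite{CS}, they show that parabolic
contactifications exist locally and are locally unique. The correspondence
has its roots in the Boothby--Wang fibration \cite{BW} and, for locally
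flat structures, in the work of Cahen and Schwachh\"ofer \cite{CaSch}. An
analog for quasi--contact structures is due to Makhmali and Sagerschnig
\cite{MS}. We know of no proof of the general statements other than the
original one.

We reprove the three statements as Theorems \ref{descent}, \ref{lift} and
\ref{iso}, and local existence and uniqueness as Corollary \ref{local}. The
proof in \cite{PCS2} works with the two components of a soldering form. We
replace them by one map $f$, which projects the distinguished frames of the
contact distribution to frames of the leaf space. An invariant lift of the
transversal field is a symmetry exactly if $f$ is constant on its orbits.
Lifting a structure then means composing two maps, and descending it means
factoring $f$. No soldering form has to be built or descended, no structure
equation has to be verified, and no scale factors have to be matched. The
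quotient bundle is obtained from a cocycle, which is smooth from the
outset. This replaces both the covering lemma for leaves and the analysis
of chart changes in \cite{PCS2}. The map $f$ also shows that the condition
on the leaves holds automatically when the structure group acts faithfully,
see Corollary \ref{faithful}.

For type $C_n$, the corresponding result is Theorem 8 of \cite{PCS2}, which
relates contact projective structures to the conformally Fedosov structures
of \cite{ES}. Its original proof passes through the normal Cartan
connection and the theory of Weyl structures. In Section \ref{3} we obtain
it from one formula for covariant derivatives of lifted vector fields. The
further results of \cite{PCS2}, on canonical and special symplectic
connections and on examples, are not treated here.

Several ingredients are known. The point of view is that of transverse
$G$--structures and foliated bundles, see \cite{Molino} and \cite{KT}, and
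the descent of a bundle with trivial holonomy along the leaves is folklore
in that subject. The pullback bundle in Theorem \ref{lift} and the bundle
map in Theorem \ref{iso} are those of \cite{PCS2}; what we remove is the
computation that follows them. The elementary facts on contact quotients
are from \cite{CS} and \cite{PCS2}. The normalizations of connections in
Section \ref{3} go back to \cite{ES}, \cite{PCS2} and Theorem A of
\cite{Fox}. We include proofs of all of these, so beyond the definitions
only basic facts on flows, differential forms and principal bundles are
needed.

\section{Contactification as a pullback}\label{2}

We first express the two geometries in terms of frames and introduce the
map $f$. The three theorems are then proved in the order in which they
appear in \cite{PCS2}. All manifolds and maps are smooth.

\subsection{The two structures in terms of frames}\label{2.1}

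Let $\g=\g_{-2}\oplus\dots\oplus\g_2$ be a contact grading of a real simple
Lie algebra which is not of type $C_n$. Thus $\g_{-2}\cong\R$, and the
bracket is a symplectic form $b$ on $V:=\g_{-1}$. Put $\dim V=2m$. Choose a
Lie group $G$ with Lie algebra $\g$ and a parabolic subgroup $P$ for the
grading, and let $G_0\subset P$ be the subgroup preserving the grading. All
that we use about $G_0$ is that it acts linearly on $V$ and preserves the
line $\R b$. The action may have a kernel.

A \textit{conformally symplectic structure} on a manifold $M$ of dimension
$2m$ is a line subbundle $\ell\subset\Lambda^2T^*M$ which is locally
spanned by symplectic forms. A \textit{frame} at $x\in M$ is a linear
isomorphism $V\to T_xM$ which pulls $\ell_x$ back to $\R b$. The frames
form a bundle $\F M\to M$.

Similarly, let $(M^\#,H)$ be a contact manifold of dimension $2m+1$. Put
$Q:=TM^\#/H$ and let $\Lev:\Lambda^2H\to Q$ be the Levi bracket, induced by
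the Lie bracket. For a local contact form $\alpha$ we have
$\alpha\circ\Lev=-d\alpha|_H$. A \textit{frame} at $y\in M^\#$ is a linear
isomorphism $V\to H_y$ which pulls $d\alpha$ back to a multiple of $b$.
These frames form a bundle $\F H\to M^\#$. On both frame bundles, $G_0$
acts from the right by composition.

A \textit{PCS--structure} on $(M,\ell)$ is a principal $G_0$--bundle
$p:\G_0\to M$ with an equivariant map $j:\G_0\to\F M$ over $\id_M$. A
\textit{parabolic contact structure} on $(M^\#,H)$ is a principal
$G_0$--bundle $p^\#:\G_0^\#\to M^\#$ with an equivariant map
$j^\#:\G_0^\#\to\F H$ over $\id_{M^\#}$. An \textit{isomorphism} of
PCS--structures is a principal bundle isomorphism $\Phi$, over a
diffeomorphism $\varphi$, such that
\[
\tilde j(\Phi(u))=T\varphi\circ j(u)\qquad\text{for all }u.
\]
Isomorphisms of parabolic contact structures are defined by the same
formula, over contactomorphisms. An \textit{infinitesimal symmetry} is a
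$G_0$--invariant vector field on $\G_0^\#$ whose local flows are
isomorphisms.

These are the reductions of structure group of Sections 2.2 and 2.3 of
\cite{PCS2}. There, $j$ and $j^\#$ are recorded by the equivalent data
\begin{equation}\label{solder}
\theta(u)=j(u)^{-1}\circ T_up,\qquad
\theta^\#_{-1}(u)=j^\#(u)^{-1}\circ T_up^\#,
\end{equation}
the second form being defined on the preimage of $H$. The additional
component $\theta^\#_{-2}$ used there carries no further information.
Indeed, an isomorphism $e:V\to H_y$ is a frame exactly if
$[v,w]\mapsto\Lev(ev,ew)$ is a well defined isomorphism $\g_{-2}\to Q_y$,
and $\theta^\#_{-2}(u)$ is required to be induced by the inverse of this
map for $e=j^\#(u)$. Since contactomorphisms preserve $\Lev$, an
isomorphism in our sense preserves both components. Hence our isomorphisms
and infinitesimal symmetries also agree with those of \cite{PCS2}.

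\subsection{Quotients and the frame map}\label{2.2}

Let $\xi$ be a vector field on $M^\#$ which is nowhere tangent to $H$ and
whose local flows preserve $H$. A \textit{quotient} by $\xi$ is a
surjective submersion $q:M^\#\to M$ with connected fibers and
$\ker Tq=\R\xi$. By an \textit{orbit} of a vector field we mean the image
of a maximal integral curve; completeness is never assumed. Each orbit of
$\xi$ is open in a fiber of $q$, so the fibers are exactly the orbits. We
will repeatedly use that a smooth map which is constant on the fibers of a
surjective submersion factors smoothly through it.

Let $\alpha$ be the contact form with $\alpha(\xi)=1$. The Lie derivative
$L_\xi\alpha=i_\xi d\alpha$ vanishes on $H$ and on $\xi$, so it is zero.
Hence $d\alpha(y)$ is the pullback of an element of
$\Lambda^2T^*_{q(y)}M$, which by invariance under the flow depends only on
$q(y)$. Thus $d\alpha=q^*\omega$ for a closed two--form $\omega$ on $M$.
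Now $Tq:H_y\to T_{q(y)}M$ is an isomorphism which identifies $d\alpha|_H$
with $\omega$. So $\omega$ is symplectic, and we always equip $M$ with
$\ell:=\R\omega$. Moreover, $e\mapsto Tq\circ e$ induces an isomorphism
\[
\F H\cong q^*\F M.
\]
Therefore \textit{a parabolic contact structure on $M^\#$ is the same as a
principal $G_0$--bundle $\G_0^\#\to M^\#$ with an equivariant map
$f:\G_0^\#\to\F M$ over $q$}. We call $f$ the \textit{frame map};
explicitly, $f(u)=Tq\circ j^\#(u)$.

Suppose that $\tilde q:\tilde M^\#\to\tilde M$ is a second quotient, whose
data are marked by tildes. A \textit{lift} of a diffeomorphism
$\varphi:M\to\tilde M$ is a contactomorphism $\varphi^\#$ between open
subsets of $M^\#$ and $\tilde M^\#$ with
$\tilde q\circ\varphi^\#=\varphi\circ q$.

\begin{lemma}\label{frame}
  Let $M^\#$ and $\tilde M^\#$ carry parabolic contact structures with
  frame maps $f$ and $\tilde f$.

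  (1) A principal bundle isomorphism $\Phi^\#$ over a lift $\varphi^\#$ of
  $\varphi$ is an isomorphism of the structures if and only if
  $\tilde f(\Phi^\#(u))=T\varphi\circ f(u)$ for all $u$ in its domain.

  (2) A $G_0$--invariant vector field $\xi_0$ on $\G_0^\#$ which projects
  to $\xi$ is an infinitesimal symmetry if and only if $f$ is constant on
  its orbits.
\end{lemma}
\begin{proof}
  For (1), compose both sides of the defining equation
  $\tilde j^\#(\Phi^\#(u))=T\varphi^\#\circ j^\#(u)$ with $T\tilde q$,
  which is injective on each fiber of $\tilde H$. For (2), apply (1) to
  the local flows of $\xi_0$, which cover lifts of $\id_M$.
\end{proof}

\begin{definition}\label{defquot}
  Let $\xi_0$ be an infinitesimal symmetry of a parabolic contact
  structure, whose projection $\xi$ is nowhere tangent to $H$. A
  \textit{PCS--quotient} by $\xi_0$ consists of a PCS--structure
  $(\G_0\to M,j)$ and an equivariant map $q_0:\G_0^\#\to\G_0$, with base
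  map $q$, such that
  \begin{itemize}
  \item[(a)] $q_0$ is a surjective submersion with connected fibers and
    $\ker Tq_0=\R\xi_0$;
  \item[(b)] $j(q_0(u))=Tq\circ j^\#(u)$ for all $u\in\G_0^\#$.
  \end{itemize}
  The structure on $M^\#$, together with $\xi_0$ and $q_0$, is then a
  \textit{parabolic contactification} of the PCS--structure.
\end{definition}

By \eqref{solder}, condition (b) says that $q_0^*\theta$ restricts to
$\theta^\#_{-1}$, so this is Definition 1 of \cite{PCS2}. Condition (a)
implies that the fibers of $q_0$ are the orbits of $\xi_0$. It can be
restated in terms of the pullback
$q^*\G_0=\{(y,v)\in M^\#\times\G_0:q(y)=p(v)\}$.

\begin{lemma}\label{pull}
  Let $q_0:\G_0^\#\to\G_0$ be an equivariant map to any principal
  $G_0$--bundle, with base map $q$. Then (a) holds if and only if $q$ is a
  quotient by $\xi$ and $q_0$ is constant on the orbits of $\xi_0$. In this
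  case, $(p^\#,q_0)$ identifies $\G_0^\#$ with $q^*\G_0$ and $\xi_0$ with
  $(\xi,0)$.
\end{lemma}
\begin{proof}
  The map $(p^\#,q_0):\G_0^\#\to q^*\G_0$ is equivariant and covers the
  identity, so it is an isomorphism. Over a trivializing set $U$ for
  $\G_0$, it turns $q_0$ into
  $q\times\id:q^{-1}(U)\times G_0\to U\times G_0$. Either side of the
  asserted equivalence gives $Tq_0\circ\xi_0=0$, hence $\xi_0=(\xi,0)$,
  and the equivalence can be read off from the product form.
\end{proof}

In particular, the frame map is defined for every PCS--quotient, and (b)
reads
\begin{equation}\label{factor}
f=j\circ q_0.
\end{equation}
As $\ell_x$ is determined by a single frame at $x$, this forces the
conformally symplectic structure underlying $j$ to be $\R\omega$.

\subsection{Descent to the leaf space}\label{2.3}

Since $f$ is constant on the orbits of a symmetry, the only task in
constructing a PCS--quotient is to descend the principal bundle.

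\begin{thm}\label{descent}
  Let $q:M^\#\to M$ be a quotient by $\xi$, and let $\xi_0$ be an
  infinitesimal symmetry of a parabolic contact structure on $M^\#$ which
  projects to $\xi$. Then $q$ is the base map of a PCS--quotient by $\xi_0$
  if and only if $p^\#$ is injective on each orbit of $\xi_0$. This
  PCS--quotient is unique up to a unique isomorphism compatible with the
  maps $q_0$.
\end{thm}
\begin{proof}
  The condition is necessary, since $(p^\#,q_0)$ is injective and $q_0$ is
  constant on orbits. Any two maps $q_0$ are equivariant surjective
  submersions with the same fibers. So they differ by a unique bundle
  isomorphism over $\id_M$, which respects the maps $j$ by \eqref{factor}.

  For existence, note first that an integral curve of $\xi_0$ can be
  continued as long as its projection can. Indeed, if the flow of $\xi_0$
  exists for $|t|<\epsilon$ on an open set $W$, then by invariance it does
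  so on $W\cdot G_0$, which is the full preimage of the open set
  $p^\#(W)$.

  Take a local section $\sigma:U\to\G_0^\#$ of the submersion
  $q\circ p^\#$ and put
  \[
  \Psi(x,t):=\Fl^{\xi_0}_t(\sigma(x)),\qquad \psi:=p^\#\circ\Psi
  \]
  on the open subset of $U\times\R$ where the flow is defined. Since
  $q(\psi(x,t))=x$ and $\partial_t\psi=\xi\circ\psi$, the map $\psi$ is a
  local diffeomorphism. Its image is $q^{-1}(U)$ by the preceding
  paragraph. If $\psi(x,t)=\psi(x',t')$, then $x=x'$, so $\Psi(x,t)$ and
  $\Psi(x',t')$ lie on one orbit and are equal by hypothesis. Hence
  $\Psi=s\circ\psi$ for a smooth section $s$ of $\G_0^\#$ over
  $q^{-1}(U)$. For $x\in U$, the orbits of $\xi_0$ over $q^{-1}(x)$ are
  then the sets $s(q^{-1}(x))\cdot g$ with $g\in G_0$.

  Cover $M$ by such sets $U_i$, with sections $s_i$. By this description of
  the orbits, $s_i$ and $s_k$ differ by a constant along each fiber of $q$.
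  Thus $s_k=s_i\cdot(g_{ik}\circ q)$ for smooth maps
  $g_{ik}:U_i\cap U_k\to G_0$, which form a cocycle. Let $\G_0\to M$ be the
  principal bundle it defines, with local sections $\tau_i$ satisfying
  $\tau_k=\tau_i\cdot g_{ik}$. Then
  \[
  q_0(s_i(y)\cdot g):=\tau_i(q(y))\cdot g
  \]
  is a well defined equivariant map over $q$ and is constant on orbits. By
  Lemma \ref{pull} it satisfies (a), so its fibers are the orbits. By Lemma
  \ref{frame}(2), $f$ factors as $j\circ q_0$. Since $f$ and $q_0$ are
  equivariant and cover $q$, the map $j$ is equivariant and covers $\id_M$.
\end{proof}

The hypothesis of Theorem 2 of \cite{PCS2} is that $p^\#$ maps each orbit
diffeomorphically onto its image, so that theorem is contained in Theorem
\ref{descent}. The condition holds whenever $\xi$ has no periodic orbit,
in particular on any flow box of $\xi$. It also holds in the following
global situation.

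\begin{cor}\label{faithful}
  If $G_0$ acts faithfully on $V$, then the condition in Theorem
  \ref{descent} is always satisfied.
\end{cor}
\begin{proof}
  If $u$ and $u\cdot g$ lie on one orbit, then $f(u)=f(u\cdot g)=f(u)\cdot
  g$. So $g$ acts trivially on $V$.
\end{proof}

\subsection{Lifting PCS--structures}\label{2.4}

In the opposite direction, we use \eqref{factor} as the definition of $f$.

\begin{thm}\label{lift}
  Let $q:M^\#\to M$ be a quotient of a contact manifold by $\xi$, and let
  $(\G_0,j)$ be a PCS--structure on $(M,\R\omega)$. Then $q^*\G_0$ with the
  frame map $j\circ\pr_2$ is a parabolic contact structure, $(\xi,0)$ is an
  infinitesimal symmetry of it, and $\pr_2:q^*\G_0\to\G_0$ is a
  PCS--quotient. Every parabolic contactification of $(\G_0,j)$ over $q$
  and $\xi$ is canonically isomorphic to this one.
\end{thm}
\begin{proof}
  The map $j\circ\pr_2$ is equivariant and covers $q$, so it is a frame
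  map. The field $(\xi,0)$ is tangent to $q^*\G_0$ and $G_0$--invariant,
  and $\pr_2$ is constant on its orbits. Hence it is a symmetry by Lemma
  \ref{frame}(2), and $\pr_2$ is a PCS--quotient by Lemma \ref{pull}. The
  last claim is Lemma \ref{pull} together with \eqref{factor}.
\end{proof}

\subsection{Isomorphisms and local uniqueness}\label{2.5}

We need two facts which involve only the contact structures. They are
taken, with their short proofs, from Theorem 5 of \cite{PCS2} and
Proposition 3.1 of \cite{CS}.

\begin{lemma}\label{contact}
  Let $q$ and $\tilde q$ be quotients by $\xi$ and $\tilde\xi$, and let
  $\varphi:M\to\tilde M$ be a diffeomorphism with
  $\varphi^*\tilde\ell=\ell$.

  (1) Every lift $\varphi^\#$ of $\varphi$ satisfies
  $(\varphi^\#)^*\tilde\xi=\lambda\xi$, where $\lambda$ is locally constant
  and nowhere zero.

  (2) If $m\geq2$ and $\tilde q(\tilde y)=\varphi(q(y))$, then $\varphi$
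  has a lift which is defined near $y$ and sends $y$ to $\tilde y$.
\end{lemma}
\begin{proof}
  (1) The field $(\varphi^\#)^*\tilde\xi$ spans $\ker Tq$, so it equals
  $\lambda\xi$ with $\lambda$ nowhere zero. It preserves $H$, whence
  $0=\alpha([\eta,\lambda\xi])=d\lambda(\eta)$ for all sections $\eta$ of
  $H$. These sections and their brackets span $TM^\#$, so $d\lambda=0$.

  (2) We may assume that $\varphi=\id$ and that $M$ is connected. Then
  $\tilde\omega=c\,\omega$ with $dc\wedge\omega=0$, so $c$ is constant
  because $m\geq2$. After rescaling $\tilde\xi$, we have
  $\tilde\omega=\omega$. Write $\omega=d\beta$ near $q(y)$. Near $y$, the
  closed form $\alpha-q^*\beta$ equals $dh$ with $h(y)=0$. Since
  $dh(\xi)=1$, the map $(q,h)$ is a local diffeomorphism to $M\times\R$,
  and it pulls $\beta+dt$ back to $\alpha$. Construct $(\tilde q,\tilde h)$
  near $\tilde y$ in the same way and take
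  $(\tilde q,\tilde h)^{-1}\circ(q,h)$.
\end{proof}

\begin{thm}\label{iso}
  Let $q_0$ and $\tilde q_0$ be PCS--quotients, let
  $\Phi:\G_0\to\tilde\G_0$ be an isomorphism of PCS--structures over
  $\varphi$, and let $\varphi^\#$ be a lift of $\varphi$. Then there is a
  unique isomorphism $\Phi^\#$ of parabolic contact structures over
  $\varphi^\#$ with $\tilde q_0\circ\Phi^\#=\Phi\circ q_0$. Moreover,
  $(\varphi^\#)^*\tilde\xi=\lambda\xi$ with $\lambda$ locally constant and
  nowhere zero.
\end{thm}
\begin{proof}
  By Theorem \ref{lift}, both structures are pullbacks, and the only
  candidate is $\Phi^\#(y,v)=(\varphi^\#(y),\Phi(v))$. It satisfies
  \[
  \tilde f(\Phi^\#(y,v))=\tilde j(\Phi(v))=T\varphi\circ j(v)
  =T\varphi\circ f(y,v).
  \]
  Now apply Lemma \ref{frame}(1) and Lemma \ref{contact}(1).
\end{proof}

Conformally symplectic manifolds are assumed to have dimension at least
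four in \cite{CS} and \cite{PCS1}. We need this only for local uniqueness.

\begin{cor}\label{local}
  A PCS--structure has a parabolic contactification over every open set
  $U$ on which $\ell$ is spanned by an exact form, and hence near every
  point. If $m\geq2$, then any two parabolic contactifications are
  isomorphic near any two points with the same image in $M$. The
  isomorphism commutes with the maps to $\G_0$ and matches the symmetries
  up to a non--zero constant.
\end{cor}
\begin{proof}
  If $d\beta$ spans $\ell$ on $U$, then $\beta+dt$ is a contact form on
  $U\times\R$, and the projection to $U$ is a quotient by $\partial_t$ with
  $\omega=d\beta$. So Theorem \ref{lift} gives existence. Uniqueness
  follows from Lemma \ref{contact}(2) and Theorem \ref{iso} with
  $\Phi=\id$, since the symmetries are $(\xi,0)$ and $(\tilde\xi,0)$.
\end{proof}

\section{The correspondence in type $C_n$}\label{3}

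In type $C_n$, both geometries are equivalence classes of connections. Fix
a quotient $q:M^\#\to M$ by $\xi$, with $\alpha$, $\omega$ and
$\ell=\R\omega$ as in Section \ref{2.2}. The forms $\omega$ and $\alpha$
single out one connection in each class, and we will match these
connections by means of the isomorphism $H\cong q^*TM$.

\subsection{Conformally Fedosov structures and symplectic
connections}\label{3.1}

A projective structure on $M$ is a class of torsion--free connections
modulo the changes
\[
\hat\nabla_XY=\nabla_XY+\Upsilon(X)Y+\Upsilon(Y)X,\qquad
\Upsilon\in\Omega^1(M).
\]
It is a \textit{conformally Fedosov structure} on $(M,\ell)$ if one of its
members preserves $\ell$. The next fact is part of Proposition 2 of
\cite{PCS2}, which builds on \cite{ES}.

\begin{lemma}\label{down}
  A conformally Fedosov structure on $(M,\R\omega)$ has exactly one member
  for which $\omega$ is parallel.
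\end{lemma}
\begin{proof}
  A projective change adds $-(2m+1)\Upsilon\otimes\omega^m$ to
  $\nabla(\omega^m)$, so exactly one member preserves $\omega^m$. This
  gives uniqueness, and also existence if $m=1$. If $m\geq2$, take a member
  with $\nabla\omega=\mu\otimes\omega$ for a one--form $\mu$. Alternating,
  we get $\mu\wedge\omega=d\omega=0$, so $\mu=0$.
\end{proof}

\subsection{Contact projective structures and contact forms}\label{3.2}

We use the definitions of Section 3.2 of \cite{PCS2} and write $\bar\zeta$
for the image in $Q$ of a vector field $\zeta$. A \textit{partial
connection} $D$ on $H$ differentiates sections of $H$ in directions of $H$.
It is a \textit{partial contact connection} if it preserves
$\ker\Lev\subset\Lambda^2H$. It then induces a partial connection on $Q$, a
projection $\pi:TM^\#\to H$ and a \textit{contact torsion} $T^D$ by
\begin{align*}
D_\eta(\Lev(\eta_1,\eta_2))&=\Lev(D_\eta\eta_1,\eta_2)
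  +\Lev(\eta_1,D_\eta\eta_2),\\
\Lev(\pi(\zeta),\eta)&=D_\eta\bar\zeta-\overline{[\eta,\zeta]},\\
T^D(\eta_1,\eta_2)&=D_{\eta_1}\eta_2-D_{\eta_2}\eta_1-\pi([\eta_1,\eta_2]),
\end{align*}
where $\eta,\eta_1,\eta_2\in\Gamma(H)$. For $\Upsilon\in\Gamma(H^*)$,
define $\Upsilon':Q\to H$ by $\Lev(\Upsilon'(z),\eta)=\Upsilon(\eta)z$. A
\textit{contact projective structure} is a class of partial contact
connections with $T^D=0$ modulo the changes
\begin{equation}\label{change}
\hat D_\eta\eta_1=D_\eta\eta_1+\Upsilon(\eta)\eta_1+\Upsilon(\eta_1)\eta
+\Upsilon'(\Lev(\eta,\eta_1)).
\end{equation}
The following is a version of Theorem A of \cite{Fox} for partial
connections.

\begin{lemma}\label{up}
  The changes \eqref{change} preserve partial contact connections and their
  contact torsion. Each class has exactly one member for which
  $d\alpha|_H$ is parallel. For this member, $\pi$ is the projection along
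  $\xi$.
\end{lemma}
\begin{proof}
  We have
  \begin{multline*}
  \Lev(\hat D_\eta\eta_1-D_\eta\eta_1,\eta_2)\\
  =\Upsilon(\eta)\Lev(\eta_1,\eta_2)+\Upsilon(\eta_1)\Lev(\eta,\eta_2)
  +\Upsilon(\eta_2)\Lev(\eta,\eta_1).
  \end{multline*}
  The sum of the last two terms is symmetric in $\eta_1$ and $\eta_2$.
  Alternating, we see that $\hat D$ is a partial contact connection, with
  $\hat D=D+2\Upsilon$ on $Q$. Hence
  $\hat\pi(\zeta)=\pi(\zeta)+2\Upsilon'(\bar\zeta)$, and the two terms
  $\pm2\Upsilon'(\Lev(\eta_1,\eta_2))$ in $T^{\hat D}-T^D$ cancel.
  Moreover, exactly one $\Upsilon$ makes $\bar\xi$ parallel. Since
  $\Lev=-d\alpha|_H\otimes\bar\xi$, this is the same as making
  $d\alpha|_H$ parallel. In that case $\pi(\xi)=0$, because $[\eta,\xi]$ is
  a section of $H$.
\end{proof}

\subsection{Descending and lifting connections}\label{3.3}

Call the members singled out by Lemmas \ref{down} and \ref{up}
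\textit{normalized}. For a vector field $X$ on $M$, let $X^\#$ be the
unique section of $H$ which projects to $X$. As in Lemma \ref{frame}, a
section $\eta$ of $H$ is invariant under the flow of $\xi$ if and only if
$Tq\circ\eta$ is constant on the orbits, that is, if and only if
$\eta=X^\#$ for some $X$.

\begin{thm}\label{fedosov}
  (1) Conformally Fedosov structures on $(M,\ell)$ are in bijection with
  contact projective structures on $M^\#$ which are preserved by the flow
  of $\xi$. The normalized members $\nabla$ and $D$ of corresponding
  structures are related by
  \begin{equation}\label{conn}
  D_{X^\#}Y^\#=(\nabla_XY)^\#.
  \end{equation}

  (2) Given two such pairs of structures, any lift $\varphi^\#$ of an
  isomorphism $\varphi$ of the conformally Fedosov structures is an
  isomorphism of the contact projective structures on its domain and
  image. It satisfies $(\varphi^\#)^*\tilde\xi=\lambda\xi$ with $\lambda$
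  locally constant and nowhere zero.
\end{thm}
\begin{proof}
  (1) Formula \eqref{conn} defines a bijection between all connections
  $\nabla$ on $TM$ and all flow--invariant partial connections $D$ on $H$.
  Indeed, if $D$ is invariant, then so is the left hand side, which
  therefore defines $\nabla_XY$. The rules for a connection follow from
  $(hX)^\#=(h\circ q)X^\#$ and $X^\#(h\circ q)=(Xh)\circ q$ for functions
  $h$ on $M$. Conversely, given $\nabla$, the pullback connection on
  $H\cong q^*TM$ restricts to a solution $D$ of \eqref{conn}. It is unique
  and invariant, since the invariant fields $X^\#$ span $H$.

  From \eqref{conn} and $d\alpha=q^*\omega$ we get
  \[
  (D_{X^\#}d\alpha)(Y^\#,Z^\#)=((\nabla_X\omega)(Y,Z))\circ q.
  \]
  So $\nabla$ preserves $\omega$ exactly if $D$ preserves $d\alpha|_H$. In
  that case $D$ is a partial contact connection, and Lemma \ref{up} gives
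  $\pi([X^\#,Y^\#])=[X,Y]^\#$. Hence
  \[
  T^D(X^\#,Y^\#)=(\nabla_XY-\nabla_YX-[X,Y])^\#,
  \]
  and $T^D=0$ exactly if $\nabla$ is torsion--free. Finally, the flow of
  $\xi$ preserves $\alpha$, so it preserves a contact projective structure
  if and only if it preserves the normalized member. Now Lemmas \ref{down}
  and \ref{up} give the bijection.

  (2) The statement on $\lambda$ is Lemma \ref{contact}(1). The remaining
  claim is local, so assume that $\varphi^\#$ has connected domain $W$.
  Then $(\varphi^\#)^*\tilde\alpha=\lambda^{-1}\alpha$ with $\lambda$
  constant, so $\varphi^*\tilde\omega=\lambda^{-1}\omega$ on $q(W)$. By
  uniqueness in Lemma \ref{down}, $\varphi^*\tilde\nabla=\nabla$ on $q(W)$.
  Since $\varphi^\#$ takes $X^\#$ to $(\varphi_*X)^\#$, formula
  \eqref{conn} gives $(\varphi^\#)^*\tilde D=D$.
\end{proof}

Part (1) contains parts (1) and (2) of Theorem 8 of \cite{PCS2}, and part
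(2) is its part (3). Local existence and uniqueness of contactifications in
type $C_n$ follow as in Corollary \ref{local}, with Theorem \ref{fedosov}
in place of Theorems \ref{lift} and \ref{iso}.

\end{document}
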